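# Biased random walk on a three-dimensional random walk range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased random walk on the range of simple random walk in $\mathbb Z^d$ is known to move on the scale $\log n$ when $d\ge5$, where it reduces to Sinai's walk. We treat $d=3$, where loops of all sizes rule out this reduction. The scale is still $\log n$, but the tails are heavier than exponential, and the almost sure envelope is $\log n\,\log\log\log n\,(\log\log\log\log n)^{1+o(1)}$. The last factor comes from the small capacity of a line.

## 1. Introduction

Run a two-sided simple random walk $(S_t)_{t\in\mathbb Z}$ on $\mathbb Z^d$ with $S_0=0$, and let $G$ be its range, the graph formed by the vertices and edges it visits. Fix $\beta>1$ and give the edge $\{x,y\}$ conductance $\beta^{\max(x_1,y_1)}$. With $G$ frozen, let $X$ be the random walk on this network started from $0$. We call $X$ the *walker*, and write $\mathbf P$ for the joint law of $S$ and $X$. The model is due to Croydon (2013). It isolates the trapping along the backbone that Barma and Dhar (1983) predicted for percolation clusters in an external field.

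It helps to think of the field as gravity, and of $H(x)=-x_1$ as the height of $x$. The walker needs time about $\beta^h$ to climb out of a well of depth $h$. When $d\ge5$, cut points divide $G$ into a chain of small pieces, the height along the chain is close to Brownian motion, and $X$ behaves like the walk of Sinai (1982). In this way Croydon proved that $X_n/\log n$ converges in law and is asymptotically determined by $G$. He also pointed out that the method does not apply when $d\le4$.

In dimension three the range has loops on every scale, and a barrier on one part of $S$ can be bypassed along another. How far does the walker get in time $n$? As far as we know, even the order of magnitude has been open. The nearest three-dimensional result, by Fribergh and Popov (2018), is that biased walk on random interlacements moves more slowly than any power of $n$.

Write $\log_k$ for the $k$-fold iterated logarithm, and $M_n=\max_{j\le n}|X_j|$.

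**Theorem 1.** *Let $d=3$ and $\beta>1$. There is a constant $C$ such that, almost surely,*
$$
\limsup_{n\to\infty}\frac{|X_n|}{\log n\,\log_3n\,\log_4n}\le C,
\qquad
\limsup_{n\to\infty}\frac{|X_n|\,(\log_5n)^C}{\log n\,\log_3n\,\log_4n}=\infty .
$$

The envelope of Sinai's walk was found by Hu and Shi (1998), and Cheliotis and Virág (2013) derived a functional law from a large deviation principle for the wells of the potential. As in those papers, we pass from a tail estimate on one scale to an almost sure statement by the Borel–Cantelli lemmas. In one dimension, avoiding deep wells over a long distance has an exponential cost, which would suggest the envelope $\log n\,\log_3n$ here. The extra factor appears because the cost is smaller in dimension three.

**Theorem 2.** *Let $d=3$ and $\beta>1$. There are positive constants $c,C,L_0$ such that, for all large $n$ and $L_0\le L\le\sqrt{\log n}$,*
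$$
\exp\Big(-\frac{L(\log\log L)^C}{\log L}\Big)\le \mathbf P(M_n>L\log n)\le\exp\Big(-\frac{cL}{\log L}\Big).
$$

The reason is that a segment of length $L$ has capacity of order $L/\log L$. At roughly this price, $S$ can return again and again to the neighbourhood of the walker's path and drain the wells along it.

The order of the typical displacement follows.

**Corollary 3.** *For every $\delta>0$ there is $K$ such that, for all large $n$,*
$$\mathbf P\big(K^{-1}\log n\le X_n\cdot e_1\le M_n\le K\log n\big)\ge1-\delta .$$

**Remark 4.** The bounds in Theorem 1 differ by a power of $\log_5n$, and we do not determine the exact normalization. Nor do we prove that $X_n/\log n$ converges in law.

Several ingredients come from earlier work. The coarse graining in Lemma 6 combines the tree embeddings of Ráth (2015) with the scheme of Goswami, Rodriguez and Severo (2022), who found the rate $L/\log L$ for the radius of free field clusters. Lemma 8 adapts Ráth's argument for planes. Vacant surfaces as traps, and the insertion of loops, both appear in Fribergh and Popov (2018). The decoupling of excursions in Lemma 12 follows an idea of Popov and Teixeira (2015) and Sznitman (2017).

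### Orientation

Section 2 collects basic estimates. Sections 3 and 4 prove upper and lower bounds on a single scale, and Section 5 deduces the results above. Two groups of estimates are postponed. Section 6 treats the local structure of the environment built in Section 4, and Section 7 proves the geometric lemmas.

## 2. Heights and wells

From now on $d=3$, $|\cdot|$ is the supremum norm, and $B(x,\rho)$ is the cube of radius $\rho$ around $x$. The last two coordinates are called *horizontal*. Constants $c,C$ are positive, may depend on $\beta$, and may change from line to line. We omit integer parts.

The walker can be run on any subgraph of $\mathbb Z^3$, with the same conductances. Two vertices are *joined below $s$* if they are connected by a path in the graph whose heights are at most $s$. A path $\gamma$ *climbs more than $a$* if $H(\gamma_j)>H(\gamma_i)+a$ for some $i<j$.

The total conductance $\mu(x)$ at a vertex lies between $\beta^{-H(x)}$ and $6\beta^{1-H(x)}$. By reversibility, on any graph,
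$$P_x(X_k=y)\le C\beta^{H(x)-H(y)}.\tag{1}$$
Summing over pairs of times and over $y$ gives
$$\mathbf P\big(X[0,n]\text{ climbs more than }8\log n/\log\beta\big)\le Cn^{-3}.\tag{2}$$

**Lemma 5.** *Suppose that $x$ is joined below $s$ to a set $D$ by a path with at most $V$ edges. For every $z$, the walker started from $x$ makes on average at most $CV\beta^{s-H(z)}$ visits to $z$ before hitting $D$.*

*Proof.* The mean is $g(x,z)\mu(z)$, where $g$ is the symmetric Green function of the walker killed on $D$. We have $g(x,z)\le g(x,x)$, and $g(x,x)$ is at most the resistance of the path, which is at most $V\beta^s$. ∎

For simple random walk we use Harnack's inequality and the following standard facts; see Lawler and Limic (2010), Chapters 2 and 6. Let $A\subset B(0,\rho)$.

* The probability of hitting $A$ from $y$ is at most $C\operatorname{cap}(A)/\operatorname{dist}(y,A)$. It is of order $\operatorname{cap}(A)/|y|$ when $|y|\ge2\rho$.
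* If $|y|\ge10\rho$ and $\mathrm{hm}_A$ is harmonic measure from infinity, then
$$P_y(\text{first hit }A\text{ at }x)=P_y(\text{hit }A)\,\mathrm{hm}_A(x)\big(1+O(\rho/|y|)\big).\tag{3}$$
* Start in $B(0,\rho)$, kill the walk outside $B(0,2\rho)$, and let $t\asymp\rho^2$. At time $t$ the walk is at any given point of $B(0,\rho)$ of the right parity with probability at least $c\rho^{-3}$. It hits $A$ by time $t$ with probability at least $c\operatorname{cap}(A)/\rho$.

We refer to repeated use of the last fact as *steering*.

The next three lemmas are proved in Section 7. A *$*$-path* is a sequence in $\mathbb Z^3$ whose steps have norm at most $1$.

**Lemma 6.** *For large $\ell$ there are $m\asymp\ell/\log\ell$ and a family $\mathcal A_\ell$ of at most $C^m$ subsets of $B(0,\ell)$ with the following properties. Each $A\in\mathcal A_\ell$ consists of $m$ points at mutual distance at least $4$, and*
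$$\sum_{z'\in A\setminus\{z\}}|z-z'|^{-1}\le C\qquad\text{for }z\in A.\tag{4}$$
*Every $*$-path from $0$ that leaves $B(0,\ell)$ contains a member of $\mathcal A_\ell$.*

**Lemma 7.** *If $k\ge2$ and $|x_{i+1}-x_i|\le\rho$ for $i<k$, then $\bigcup_{i\le k}B(x_i,10\rho)$ has capacity at most $Ck\rho/\log k$.*

Call a path *$(h,R)$-flat* if its heights lie in an interval of length $h$ and its horizontal diameter is at least $Rh$.

**Lemma 8.** *Let $h,R$ be large and $\rho=100Rh$. Let $A$ be a single point or a subset of a member of some $\mathcal A_\ell$. Take independent simple random walks, and let $p$ be the expected number of them that hit $\bigcup_{z\in A}B(\rho z,2\rho)$. The probability that the union of their ranges contains an $(h,R)$-flat path in $B(\rho z,\rho)$ for every $z\in A$ is at most*
$$\exp\big(Cp-c|A|R/\log R\big).$$

## 3. Sealing a bowl—the upper bound

By (2), it is enough to bound the distance that the walker can cover without climbing.

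**Proposition 9.** *For large $a$ and $L$, the probability that the walker leaves $B(0,La)$ without having climbed more than $a$ is at most $\exp(-cL/\log L)$.*

Such a path must either run flat or descend steeply. Lemma 8 handles the first possibility. For the second, we show that each steep descent risks ending in a trap.

Let $h=5a$, and let $R,K$ be large constants, to be chosen in this order. Let $T_j$ be the first time the walker has height $-4ja$. The path $X[T_j,T_{j+1}]$ is *stage $j$*. It is *steep* if $T_{j+1}<\infty$ and its horizontal diameter is less than $Rh$.

For $j\ge0$ and $v\in a\mathbb Z^2$, consider the box of points within horizontal distance $2Rh$ of $v$ whose heights lie in $[-(4j+6)a,-(4j+1)a]$. Its bottom and four sides form the *bowl* $F=F(j,v)$. The bowl is *sealed* if $G$ does not meet it.

A steep stage $j$ *tests* the bowl $F(j,v)$, where $v$ is the grid point horizontally nearest to $X_{T_j}$. Up to time $T_{j+1}$ the walker has then stayed at distance at least $a$ from $F$. At that time it is inside the box, $3a$ below the rim. If the bowl is sealed, the walker cannot leave the box without climbing more than $a$.

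Let $F'$ and $\Omega$ be the neighbourhoods of $F$ of radii $a/4$ and $a/2$. An *excursion* of the bowl is a part of the forward or backward walk $S$ from an entrance to $F'$ until the next exit from $\Omega$. The bowl is *light* if it has at most $K$ excursions.

**Lemma 10.** *The probability that, by some time, the walker has tested $k$ light bowls and no sealed bowl is at most $Ce^{-ck}$. The constants depend on $R$ and $K$.*

*Proof.* We first show that an excursion, conditioned on its endpoints, avoids $F$ with probability at least $p=p(R)>0$. Fix the exit point $y$. Let $f(x)$ be the probability of leaving $\Omega$ at $y$, and $f_0(x)$ the probability of doing so without hitting $F$.

The maximum of $f$ on $F'$ is attained at a boundary point $x^*$ of $F'$. From $x^*$ the walk leaves $\Omega$ before hitting $F$ with probability at least $c$. Hence
$$f(x^*)\le f_0(x^*)+(1-c)f(x^*).$$
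The boundary of $F'$ is connected, since its inner and outer parts join above the rim. Harnack's inequality in $\Omega\setminus F$ therefore gives $f_0(x)\ge c'f_0(x^*)\ge pf(x)$ for every $x$ on this boundary.

Divide the bowls into a bounded number of classes so that, within a class, the sets $\Omega$ are at distance at least $a$ from each other. Fix a class, and condition on the parts of $S$ outside the excursions of its bowls, including their endpoints. This determines which bowls are light, and leaves the excursions independent.

Consider the event that $F$ is the $i$th light bowl of the class to be tested and the previous ones were not sealed. It does not involve the excursions of $F$, because the walker has not yet come near them. Given this event, $F$ is sealed with probability at least $p^K$. So the first $i$ tested light bowls of the class exist and are all unsealed with probability at most $(1-p^K)^i$. One of the classes must contain a fixed fraction of the $k$ bowls, and the claim follows. ∎

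*Proof of Proposition 9.* Put $\rho=100Rh$ and $\ell=La/(2\rho)$. On the event in question, round the walker's path, up to its exit, to the grid $\rho\mathbb Z^3$. Lemma 6 gives $A\in\mathcal A_\ell$ such that the walker comes within $\rho/2$ of $\rho z$ for each $z\in A$. Write $m=|A|$.

Each of the disjoint cubes $B_z=B(\rho z,\rho)$ contains a subpath of diameter at least $\rho/2-1$. Cut this subpath at the times $T_j$. Since the walker does not climb more than $a$, the heights of each portion lie in an interval of length $h$. Thus either one portion is $(h,R)$-flat, or there are at least three portions and $B_z$ contains a whole steep stage.

Call $z$ *flat* if $G$ contains an $(h,R)$-flat path in $B_z$. By Lemma 8, the probability that some member of $\mathcal A_\ell$ has at least $m/4$ flat points is at most
$$(2C)^m\exp(C-cmR/\log R).$$
Choose $R$ so that this is at most $e^{-m}$.

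Next, sample the forward and backward walks each time they have moved a further distance $a/10$. Let $N_z$ count the sampled points in $B(\rho z,2\rho)$. Every excursion contains a sampling time. So if $N_z\le K$, any bowl tested by a stage in $B_z$ is light.

By (4), the mean of $\sum_{z\in A}N_z$ is at most a constant $C_R$, wherever the walks start. By the Markov property this sum has an exponential tail on the scale $C_R$. For large $K$, the probability that some member of $\mathcal A_\ell$ has $m/4$ points with $N_z>K$ is therefore at most $e^{-m}$.

Outside these two exceptional events, the walker tests at least $m/2$ light bowls by stages inside the cubes $B_z$. After the last of these stages it still travels a distance at least $La/2-\rho$. So no bowl tested until then was sealed. Lemma 10 completes the proof, as $m\ge cL/\log L$. ∎

## 4. Draining a cloud—the lower bound

The lower bound is stated with conditioning on an initial part of $S$, as Section 5 requires.

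**Proposition 11.** *Let $L$ be large and $a\ge L$. Let $\sigma$ be a possible value of $S[-t,t]$ that is contained in $B(0,a)$, and let $x_0$ be a vertex of $\sigma$. Given $S[-t,t]=\sigma$, the walker started from $x_0$ leaves $B(0,La)$ within $\beta^{11a}$ steps with probability at least*
$$\exp\big(-L(\log\log L)^C/\log L\big).$$

We first build an environment, under an auxiliary law $\mathbf Q$, in which the walker almost always succeeds. We then show that the walker sees only a small part of this environment, and that $S$ can reproduce this part cheaply.

Set
$$\Lambda=\log L,\quad u=(\log\Lambda)^8,\quad\varepsilon=u^{-3},\quad w=u^\kappa,\quad r=\Lambda^3,\quad W=\Lambda^{50}.$$
The constant $\kappa$ is chosen in Section 6. *With high probability* means with probability tending to $1$ as $L\to\infty$, uniformly in $a,\sigma,x_0$.

### The cloud

Start a Poisson number of independent simple random walks from the harmonic measure $\mathrm{hm}$ of $B(0,2La)$. The mean of this number is $\lambda=C_1uL$, with $C_1$ a large constant. Start two more walks from the ends of $\sigma$. Stop all the walks when they leave $B(0,4La)$, and call them *strands*. Let $G_0$ be the union of $\sigma$ and the strands.

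A *cell* is a set $Q=q+[0,a)^3\subset B(0,3La/2)$ with $q\in a\mathbb Z^3$. Put $Q^+=B(q,10wa)$. A *leg* from $x\in Q$ is the path of the walker from $x$ until it is at distance $wa$ from $x$. A leg with maximal height $s^*$ *sinks* if one of its points is joined below $s^*-\varepsilon a$, inside $Q^+$, to a point of height at most $s^*-20a$.

The cell $Q$ is *good* if it is at distance more than $3ra$ from the origin and the following hold in $G_0$.

* **(G1)** Each vertex $x\in Q$ is joined below $H(x)+a$, inside $Q^+$, to a point of height at most $H(x)-10a$.
* **(G2)** The vertices in $Q$ form a set of capacity at least $ca$.
* **(G3)** From each vertex in $Q$, a leg sinks with probability at least $1/2$.

Other cells are *bad*. The next lemma is proved in Section 6.

**Lemma 12.** *With high probability, in every cube of radius $3Wa$ the bad cells are covered by $\Lambda+1$ cubes of radius $4ra$.*

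Cut the strands into *segments* of $a^2/\Lambda^2$ steps. With high probability, the following also hold:

* there are at most $L^2$ strands, each with at most $L^3a^2$ steps;
* every segment has diameter at most $a$;
* every cell meets at most $\Lambda^6$ segments.

For the second statement, note that a segment is too large with probability at most $Ce^{-c\Lambda^2}$. For the third, the number of strands meeting a given cell is dominated by $2$ plus a Poisson variable of mean $Cu$. The number of segments that each contributes has an exponential tail on the scale $\Lambda^2$. So the bounds $\Lambda^2$ and $\Lambda^4$ for these two numbers hold in all cells simultaneously.

We work on the event where these statements and Lemma 12 hold.

### The chutes

Wells may remain in bad cells, and we drain them by inserting loops. Consider a segment that meets a bad cell intersecting $B(0,La)$. Choose a uniform time in the segment, and call the position $x$ at that time the *root*. By Lemma 12, there is a good cell $Q$ directly below $x$, at a distance between $\Lambda^5a/2$ and $\Lambda^5a$. Take the highest one.

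A *chute* is a loop from $x$, with $\ell\in[\Lambda^5a^2,2\Lambda^5a^2]$ steps, that satisfies two conditions:

* it stays within $2a$ of a point that moves at constant speed from $x$ to the centre of $Q$ and back in time $\ell$;
* it hits $G_0\cap Q$.

By (G2) and steering, a walk of any even length $\ell$ in this range is a chute with probability at least $e^{-C\Lambda^5}a^{-3}$. Thus
$$Z:=\sum_{\text{chutes}}6^{-\ell}\ge e^{-C\Lambda^5}a^{-1}.\tag{5}$$
Pick a chute with probability $6^{-\ell}/Z$. Do this independently for all the segments considered, and let $G_1$ be the union of $G_0$ and the chutes.

We claim that each vertex $v$ of $G_1$ in $B(0,La)$ is joined below $H(v)+10a$ to a strictly lower vertex.

* For vertices of $G_0$ in good cells, this is (G1).
* From a vertex $v$ on a chute, follow the chute to a point of $G_0\cap Q$. This path stays below $H(v)+7a$ and ends below $H(v)+3a$. Then (G1) leads to a point below $H(v)-7a$.
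* From a vertex of a strand in a bad cell, first go to the root of its segment, rising by at most $a$.
* From a vertex of $\sigma$, first go to the start of a strand, rising by at most $2a$. That point is in a bad cell.

Let $\varphi(v)$ be the least $s$ such that $v$ is joined below $s$ to the complement of $B(0,La)$. Iterating the claim gives
$$\varphi(v)\le H(v)+10a\qquad\text{for all }v\in G_1\cap B(0,La).\tag{6}$$

### The motion in the drained cloud

Run the walker on $G_1$ from $x_0$, and let $\gamma$ be its path until it leaves $B(0,La)$.

**Lemma 13.** *With high probability:*

(a) *$\gamma$ has at most $\beta^{11a}$ steps;*

(b) *at most $N_0=u^{\kappa+5}L/\Lambda$ of the Poisson strands come within $Wa$ of $\gamma$;*

(c) *at most $j_0=L/\Lambda^{30}$ chutes meet $\gamma$.*

*Proof.* By (6) and Lemma 5, each vertex is visited on average at most $C(La)^3\beta^{10a}$ times before the exit. This gives (a).

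Lemma 5 also shows that, except with probability $C(La)^9\beta^{-\varepsilon a/2}$,
$$\text{after visiting any vertex }v,\text{ the path }\gamma\text{ stays below }\varphi(v)+\varepsilon a/2.\tag{7}$$

Cut the motion into consecutive legs. Suppose that a leg completed before the exit sinks, and has maximal height $s^*$. By (6), it contains a point with $\varphi\le s^*-\varepsilon a$. By (7), the rest of $\gamma$ stays below $s^*-\varepsilon a/2$. Hence at most $4L/\varepsilon+2$ legs begun before the exit can sink.

Call a leg *clean* if there is no bad cell within $2\Lambda^5a$ of its starting point. No chute comes near a clean leg, so by (G3) it sinks with conditional probability at least $1/2$. With high probability there are therefore at most $10L/\varepsilon$ clean legs.

Now cut $\gamma$ into *strides*, each ending when the walker has moved distance $Wa$. Within a complete stride, consider the distances from its first point to the starting points of legs. Every interval of length $wa$ in $[0,Wa]$ contains one of these distances. By Lemma 12, the distances belonging to legs that are not clean lie in $\Lambda+1$ intervals of length $5\Lambda^5a$. So each complete stride contains the starting points of at least $W/(4w)$ clean legs. The number of strides is thus at most
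$$J=50Lw/(\varepsilon W).$$

It follows that the $Wa$-neighbourhood of $\gamma$ is covered by a chain of $J$ cubes of radius $3Wa$. Their centres may be taken in $Wa\mathbb Z^3\cap B(0,La+Wa)$, starting at $0$, with consecutive centres within $2Wa$. There are at most $125^J$ such chains. By Lemma 7, each has capacity at most $CwLa/(\varepsilon\Lambda)$.

The number of Poisson strands that hit a given chain is Poisson, with mean at most $CuwL/(\varepsilon\Lambda)\le N_0/3$. It exceeds $N_0$ with probability at most $e^{-cN_0}$. Since $J=o(N_0)$, a union bound proves (b).

Finally, at most $\Lambda^{11}$ bad cells lie within $2\Lambda^5a$ of a stride. Each is responsible for at most $\Lambda^6$ chutes, and $J\Lambda^{17}\le j_0$. This proves (c). ∎

### From the cloud to a single walk

Define the *record* $\xi=(\xi_{-1},\xi_0,\xi_1,\dots,\xi_N)$ as follows. List the two strands that continue $\sigma$, and then, in uniformly random order, the Poisson strands that come within $Wa$ of $\gamma$. Insert at its root each chute that meets $\gamma$. These roots are all on listed strands.

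Every edge of $G_1$ at a vertex of $\gamma$ belongs to $\sigma$ or $\xi$. So the probability that the walker on $G_1$ follows $\gamma$ depends only on $\sigma,\xi,\gamma$. Denote it by $P^\xi(\gamma)$.

The record does not specify which of its loops are chutes. To bound the number of possibilities, let $I(\xi)$ count the triples $(i,t,t')$ with $t'\ge t+a^2$ and $\xi_i(t)=\xi_i(t')$.

**Lemma 14.** *With high probability, $I(\xi)\le ae^{\Lambda^6}$.*

*Proof.* Let $T=L^3a^2$. We use two consequences of the bound $Ct^{-3/2}$ on the transition probabilities. A walk of $T$ steps has on average at most $CT/a$ coincidences at time lag at least $a^2$. Two independent walks of $T$ steps, from any starting points, have on average at most $C\sqrt T$ coincidences. Both bounds are at most $CL^3a$.

Loops with at least $a^2$ steps have total weight $\sum6^{-\ell}\le C/a$. So by (5), the conditional law of a chute is at most $e^{C\Lambda^5}$ times a fixed mixture of random walk bridges, translated to the root. Any two thirds of such a bridge are cyclically consecutive, and their increments have bounded density with respect to those of a free walk.

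Each triple counted by $I(\xi)$ is of one of the following kinds:

* a coincidence at lag at least $a^2$ within an original strand, or within a third of a chute;
* a coincidence between the parts of a strand before and after a root;
* a coincidence between a third of a chute and either its strand or another third of a chute.

Sum over all strands and segments, whether or not they are in the record. The root times can be chosen in advance, independently of the walks. The two bounds above then show that the expected total is at most $L^Ce^{C\Lambda^5}a$. Markov's inequality finishes the proof. ∎

*Proof of Proposition 11.* Let $\mathcal E$ be the event that all the preceding conclusions hold, so that $\mathbf Q(\mathcal E)\ge1/2$. For a possible record, put
$$p(\xi)=\prod_{i=-1}^N6^{-|\xi_i|}\prod_{i=1}^N\mathrm{hm}(\xi_i(0)),$$
where $|\xi_i|$ is the number of steps of $\xi_i$.

Fix values of $\xi$ and $\gamma$ that can occur on $\mathcal E$. There are at most $I(\xi)^j$ ways to designate $j$ loops of $\xi$ as chutes. Fix one, and let $\xi'$ be the list obtained by deleting these loops.

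The ordered list of strands selected by the fixed path $\gamma$ equals $\xi'$ with probability at most $p(\xi')\lambda^N/N!$. Given the cloud, a specified chute of length $\ell$ is attached at a specified time with probability at most
$$6^{-\ell}\,\frac{\Lambda^2}{a^2Z}\le6^{-\ell}\,\frac{e^{C\Lambda^5}}a,$$
independently over segments. The factors $6^{-\ell}$ turn $p(\xi')$ into $p(\xi)$, and the factors $1/a$ cancel the factor $a$ in Lemma 14. Summing over $j\le j_0$,
$$\mathbf Q(\mathcal E,\ \text{record }\xi,\ \text{path }\gamma)\le e^{3\Lambda^6j_0}\,\frac{\lambda^N}{N!}\,p(\xi)\,P^\xi(\gamma).\tag{8}$$

Now return to $S$, conditioned on $\sigma$. Let $\mathcal S_\xi$ be the following event. The backward continuation of $\sigma$ begins with $\xi_{-1}$ and then never returns to $B(0,2La)$. The forward continuation begins with $\xi_0$, and its later excursions from $B(0,2La)$ to the complement of $B(0,4La)$ are exactly $\xi_1,\dots,\xi_N$.

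From a point just outside $B(0,4La)$, the walk never returns to $B(0,2La)$ with probability at least $c$. By (3) and Harnack's inequality, it next enters that cube at $x$ with probability at least $c\,\mathrm{hm}(x)$. Hence
$$\mathbf P(\mathcal S_\xi\mid\sigma)\ge c^{N+2}p(\xi).$$
The events $\mathcal S_\xi$ are disjoint, and on $\mathcal S_\xi$ the walker follows $\gamma$ with probability $P^\xi(\gamma)$.

For $N\le N_0$ we have $c^{-N-2}\lambda^N/N!\le(C\lambda/N_0)^{N_0}\le\Lambda^{2N_0}$. Summing (8) over $\xi$ and $\gamma$, we find that the probability in the proposition is at least
$$\tfrac12\exp\big(-3\Lambda^6j_0-2N_0\log\Lambda\big)\ge\exp\big(-L(\log\Lambda)^C/\Lambda\big).\qquad∎$$

## 5. The envelope of the motion

*Proof of Theorem 2.* For the upper bound, combine (2) with Proposition 9, taking $a=8\log n/\log\beta$. For the lower bound, apply Proposition 11 with $t=0$ and $a=\log n/(11\log\beta)$. In both cases the parameter $L$ of the proposition is a constant multiple of the one in the theorem. ∎

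*Proof of Theorem 1.* For the first assertion, take $a_k=2^k$ and $L_k=C\log k\,\log_2k$, with $C$ so large that the bound in Proposition 9 is at most $k^{-2}$. Apply the first Borel–Cantelli lemma to these events and to those in (2). Almost surely, for large $n$, we get $M_n\le L_ka_k$, where $k$ is the least integer with $a_k\ge8\log n/\log\beta$. Since $k\asymp\log_2n$, the assertion follows.

For the second assertion, let $C$ be the constant of Proposition 11, and now put
$$a_k=e^{k^2},\quad t_k=\frac{a_k^2}{k^4},\quad n_k=\beta^{12a_k},\quad L_k=\frac{\log k\,\log_2k}{(\log_3k)^{C+1}}.$$
For large $k$, the bound in that proposition, with parameters $a_k$ and $L_k$, is at least $1/k$.

Let $A_k$ be the event that $S[-t_k,t_k]\subset B(0,a_k)$. Let $D_k$ be the event that $S$ avoids $B(0,ka_k+1)$ at all times $|t|\ge t_{k+1}$. Then
$$\mathbf P(A_k^c)\le Ck^{-4},\qquad\mathbf P(D_k^c)\le Cka_k/\sqrt{t_{k+1}},$$
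and both bounds are summable.

Drive the walker by independent uniform variables $U_1,U_2,\dots$, so that step $j$ is a function of $U_j$ and the edges at the current vertex. Let $\mathcal F_k$ be generated by $S[-t_k,t_k]$ and $U_1,\dots,U_{n_{k-1}}$. Let $Y_k$ be the position at time $n_{k-1}$ of the walker run from $0$ on the range of $S[-t_k,t_k]$. It is $\mathcal F_k$-measurable.

Now run the walker from $Y_k$ on the range of $S[-t_{k+1},t_{k+1}]$, using $U_{n_{k-1}+1},\dots,U_{n_k}$. Let $E_k\in\mathcal F_{k+1}$ be the event that it leaves $B(0,L_ka_k)$. On $D_k$, we may replace this range by $G$ without affecting $E_k$. Proposition 11 thus gives
$$\mathbf P(E_k\mid\mathcal F_k)\ge\frac1k-\mathbf P(D_k^c\mid\mathcal F_k)\qquad\text{on }A_k.$$
These conditional probabilities almost surely have an infinite sum. By Lévy's extension of the Borel–Cantelli lemma, infinitely many $E_k$ occur.

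By the first assertion, $M_{n_{k-1}}\le(k-1)a_{k-1}$ for large $k$. Together with $D_{k-1}$, this implies $Y_k=X_{n_{k-1}}$. So infinitely often
$$M_{n_k}\ge L_ka_k\asymp\frac{\log n_k\,\log_3n_k\,\log_4n_k}{(\log_5n_k)^{C+1}}.$$
The normalizing function is eventually increasing and unbounded, so the second assertion holds with exponent $C+2$. ∎

*Proof of Corollary 3.* The upper bound is contained in Theorem 2. For the lower bound, let $a=\log n/\log\beta$, fix a small $\eta>0$, and put $D=\{H\le-\eta a\}$. With probability at least $1-\sqrt\eta-o(1)$, the walk $S$ reaches $D$ within $a^3$ steps while staying below $\sqrt\eta\,a$.

On this event, Lemma 5 bounds the mean time that the walker spends in $B(0,a^2)$ before hitting $D$ by $Ca^9\beta^{(\sqrt\eta+\eta)a}=o(n)$. By Theorem 1, the walker stays in this cube until time $n$ with probability tending to $1$. So it hits $D$ by time $n$. By (1), the probability that it then ends at a point of the cube with height above $-\eta a/2$ is at most $Ca^6\beta^{-\eta a/2}\to0$. ∎

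## 6. The probability of a bad cell

Here we prove Lemma 12, using the notation of Section 4. Call a quantity *negligible* if it is $O(\Lambda^{-p})$ for every $p$. For example, $\exp(-cu^{1/4})$ is negligible. We begin with a single cell and independent walks.

**Lemma 15.** *Fix $C_2$, and let $uw\le n\le C_2uw$. Run $n$ independent walks from the harmonic measure of $Q^+$ until they leave $B(q,ra)$. The probability that the union of their ranges violates one of* (G1)–(G3) *is negligible.*

*Proof.* For $\delta=u^{-1/2}$ or $\delta=\varepsilon^4$, cut the walks into *pieces* of $\delta a^2$ steps. A piece is *regular* if its diameter is at most $\delta^{1/4}a$ and its capacity is at least $c\delta a$.

The first condition fails with probability at most $C\exp(-c\delta^{-1/2})$. For the second, a piece consists of $1/\delta$ independent stretches of $\delta^2a^2$ steps, each of which has capacity at least $c\delta a$ with probability at least $c$. The expected number of pieces is at most $Cnr^2/\delta\le\Lambda^C$. So outside a negligible event, all pieces that meet $Q^+$ are regular.

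*Conditions* (G1) *and* (G2). Take $\delta=u^{-1/2}$, and consider a regular piece that meets $Q$. Each of the other walks has probability at least $c\delta/w$ of hitting it and then descending by $12a$ inside $Q^+$, without rising more than $a/4$ above the hitting point. The probability that none does so is at most $\exp(-c\sqrt u)$. A union bound over pieces gives (G1).

Each walk has probability at least $c/w$ of leaving a set of capacity $ca$ in $Q$. So (G2) fails with probability at most $e^{-cu}$.

*Drains.* For (G3), take $\delta=\varepsilon^4$. Regular pieces now have diameter at most $\varepsilon a$. Call the first point of a piece its *mark*, and group consecutive pieces into *arcs* of $a^2$ steps.

Fix a level $s\in\varepsilon a\mathbb Z$ within $30a$ of $H(q)$. An *$s$-drain* is an arc that lies in $Q^+\cap\{H\le s-\varepsilon a\}$ and starts at height at most $s-25a$. Let $G^s$ be the union of the other arcs. We use three further terms.

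* A point is *deep* if its height is at most $s-5\varepsilon a$.
* A path in $G^s$ is *long* if it lies in $B(q,3wa)$, has heights in $[s-20a,s+\varepsilon a]$, and has horizontal diameter at least $wa/4$.
* A path in $G^s$ is *dry* if no piece of $G^s$ through one of its deep points meets an $s$-drain.

Condition on the endpoints of all arcs, on which arcs are $s$-drains, and on the remaining arcs. The drains are then independent bridges, each conditioned to be a drain. The following three properties are determined by this conditioning.

1. The pieces of $G^s$ that meet $Q^+$ are regular.
2. $G^s\cap B(q,3wa)$ contains no $(6\varepsilon a,1/(6\varepsilon))$-flat path.
3. For each $v\in a\mathbb Z^2$ within horizontal distance $4wa$ of $q$, some drain starts and ends in the cube of side $a$ centred at horizontal position $v$ with heights in $[s-26a,s-25a]$.

They hold outside a negligible event. For the second, use Lemma 8 with one point, $p\le Cu$ and $R=u^3/6$, and sum over $Cw^3$ locations. For the third, each walk supplies such a drain with probability at least $c/w$.

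Assume these properties, and fix a long path. By property 2, each subpath of horizontal diameter $a$ contains a deep point. So the path has at least $w/40$ deep points at mutual horizontal distance at least $3a$. Property 3 assigns a different drain to each of them.

Let $x$ be one of these points. Its drain hits a given piece through $x$ with conditional probability at least $\varepsilon^C$. Indeed, steer the bridge to $B(x,\varepsilon a)$ through $O(\log(1/\varepsilon))$ cubes of geometrically decreasing size, all below $s-\varepsilon a$. It then hits the piece before leaving $B(x,2\varepsilon a)$ with probability at least $c\varepsilon^3$. Steer it back, leaving at least half of its time to reach the prescribed endpoint.

Choose $\kappa$ so large that $(1-\varepsilon^C)^{w/40}\le e^{-u}$. We have shown that
$$\text{any given long path is dry with conditional probability at most }e^{-u}.\tag{9}$$

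We apply (9) in two ways to each mark $y$ of $G^s$. First, if the component of $y$ in $G^s\cap B(q,3wa)\cap\{H\le s-3\varepsilon a\}$ contains a long path, *select* one by a fixed rule. Second, run the walker on $G^s$ from $y$ until it has moved distance $wa/2$, and let $\pi_{y,s}$ be the probability that its path is long and dry.

The expected number of pairs $(y,s)$ is at most $\Lambda^C$. So outside a negligible event, properties 1–3 hold at all levels, no selected path is dry, and
$$\sum_{y,s}\pi_{y,s}\le\tfrac14.\tag{10}$$

*Condition* (G3). Fix such an environment, and consider a leg from $x\in Q$ that does not sink. Let $s$ be the level with $s\le s^*<s+\varepsilon a$, where $s^*$ is the maximal height of the leg. The leg stays above $s-20a$ and meets no $s$-drain, since otherwise it would sink. It is therefore a path in $G^s$, with the same probability for the walker on $G^s$ as for the walker on the full graph. For the same reason it is dry.

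By property 2, the leg has a first deep point $x'$, within horizontal distance $a$ of $x$. Let $y$ be the mark of a piece through $x'$. This piece joins $x'$ to $y$ below $s-4\varepsilon a$.

Suppose that the rest of the leg stays below $s-3\varepsilon a$. It is then a long path in the component of $y$. The path selected for $y$ is not dry, so $x'$ is joined below $s-3\varepsilon a$ to a drain. This would make the leg sink, a contradiction.

Hence the leg rises above $s-3\varepsilon a$ after $x'$. By Lemma 5, summed over $x',y,s$, the probability that it does so without first visiting $y$ is at most $(wa)^C\beta^{-\varepsilon a}\le1/4$. If it does visit $y$, then from its first visit to $y$ it traces a long dry path as in the definition of $\pi_{y,s}$. By (10), this has probability at most $1/4$ in total. So the leg sinks with probability at least $1/2$. ∎

*Proof of Lemma 12.* Fix $k=\lceil\Lambda\rceil$ cells $Q_1,\dots,Q_k$ at distance more than $3ra$ from each other and from the origin. An *excursion* of $Q_j$ is a part of a strand from an entrance to $Q_j^+$ until the next exit from $B(q_j,ra)$. Let $n_j$ be their number. These excursions determine whether $Q_j$ is good.

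The numbers of Poisson strands that hit $Q_j^+$ and none of the other $Q_i^+$ are independent Poisson variables. Their means are at least $c\lambda w/L\ge2uw$ if $C_1$ is large. On the other hand, the mean number of Poisson strands that hit some $Q_j^+$ is at most $Cuwk$. After each excursion, the strand makes another with probability at most $Ckw/r\le1/2$.

So for large $C_2$, except with probability $2^{k+1}e^{-cuwk}$, we have $\sum_jn_j\le C_2uwk/4$, and fewer than $k/4$ indices have $n_j<uw$. In that case,
$$uw\le n_j\le C_2uw\qquad\text{for at least }k/2\text{ indices }j.\tag{11}$$

Let $y$ be the start of a strand or the end of an excursion. Let $\theta_j(y)$ be the probability that the next excursion of this strand exists and belongs to $Q_j$. Let $h_j(y)$ be the probability that an unstopped walk from $y$ hits $Q_j^+$.

The strand hits $Q_j^+$ before being stopped with probability at least $ch_j(y)$. It hits $Q_j^+$ after some other $Q_i^+$ with probability at most
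$$\sum_{i\ne j}\frac{C(wa)^2}{|y-q_i|\,|q_i-q_j|}\le\frac{Ckw}r\,h_j(y).$$
Thus $\theta_j(y)\ge ch_j(y)$.

Apply (3) to $Q_j^+$ from $y$. Apply it again from the point where the strand is stopped or hits another $Q_i^+$, if that happens first, and subtract. The next excursion starts at $x\in Q_j^+$ with probability
$$\mathrm{hm}_{Q_j^+}(x)\big(\theta_j(y)+O(w/r)\,h_j(y)\big)\le(1+Cw/r)\,\theta_j(y)\,\mathrm{hm}_{Q_j^+}(x).$$

Compare this with the process that chooses the cell of each new excursion according to $\theta_j(y)$, but takes the excursion itself from a list of independent walks as in Lemma 15, with one list for each cell. On the event $\sum_jn_j\le C_2uwk/4$, the true law of the excursions has density at most $(1+Cw/r)^{C_2uwk}\le2$ with respect to this process.

For each list, consider the event that its first $n$ walks violate one of (G1)–(G3) for some $n\in[uw,C_2uw]$. These events are independent, and their probabilities are negligible. By (11), all $k$ cells are therefore bad with probability at most $\Lambda^{-1000k}$.

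There are at most $CL^3(13W)^{3k}\le\Lambda^{200k}$ choices of $k$ cells that fit in a cube of radius $3Wa$. So with high probability no such cube contains $k$ bad cells separated as above. A maximal separated family, together with the origin, gives the required cover. ∎

## 7. Paths, chains and fences

*Proof of Lemma 6.* Let $n$ be the least integer with $10^n\ge\log\ell$, and put $r_j=100^j$. A *$j$-node* is a point of $r_j\mathbb Z^3$. The path *passes* it if it comes within $r_j/2$ of it. In particular, a passed $0$-node lies on the path.

Suppose that the path passes a $j$-node $x$, where $1\le j\le n$. It has points at distances $r_j+10ir_{j-1}$ from $x$, for $i=0,\dots,9$. So it passes ten $(j-1)$-nodes within $2r_j$ of $x$, at mutual distance at least $9r_{j-1}$. Call these the children of $x$.

Iterating from a passed $n$-node gives a tree with $10^n$ leaves on the path. There are at most $C^{10^n}$ possible trees with a given root. The descendants of a $j$-node lie within $2.1r_j$ of it, so leaves below different children of a $j$-node are at least $4r_{j-1}$ apart. The contribution of a leaf's own tree to (4) is thus at most $\sum_j10^j/(4r_{j-1})\le C$.

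For $1\le i\le i_0=\lfloor\ell/(20r_n)\rfloor$, take as a root the $n$-node nearest to a point of the path at distance $10ir_n$ from $0$. Let $A$ be the set of leaves of these $i_0$ trees, so that $m=i_010^n\asymp\ell/\log\ell$.

Leaves of trees $i$ and $i'$ are at least $4|i-i'|r_n$ apart. The other trees therefore contribute at most $C10^n(\log\ell)/r_n\le C$ to (4). The roots can be chosen in at most $(3\ell)^{3i_0}\le C^m$ ways. Let $\mathcal A_\ell$ consist of all the sets obtained in this manner. ∎

*Proof of Lemma 7.* Let $\nu$ be the sum of the uniform probability measures on the $k$ cubes. At any point of the $i$th cube, the Green potential of $\nu$ is at least
$$\sum_{j\le k}\frac c{\rho(1+|i-j|)}\ge\frac{c\log k}\rho.$$
Integrate against the equilibrium measure of the union. By the symmetry of the Green function, the integral equals the total mass $k$ of $\nu$. The bound on the capacity follows. ∎

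*Proof of Lemma 8.* Let $b$ be a large constant, and suppose that $R$ is large compared with $b$. For $v\in\mathbb Z^2$ and $s\in h\mathbb Z$, a *fence* is the set of points at horizontal distance exactly $bh$ from $bhv$ with heights in $[s,s+2h]$. By Lemma 7, its capacity is at most $Cbh/\log b$.

The heights of a flat path lie in some interval $[s,s+2h]$. Rounding its horizontal coordinates to $bh\mathbb Z^2$ gives a $*$-path of diameter at least $R/b-1$. By Lemma 6, this contains a translate of a member of $\mathcal A_{R/(2b)}$, of size $m\asymp(R/b)/\log R$. The flat path meets the $m$ fences centred at these points. For each $z\in A$ there are at most $(CR)^3C^m\le C_3^m$ possible systems of fences, where $C_3$ does not depend on $b$.

Fix one system for each $z\in A$. From a point of one fence, the probability of hitting another is at most
$$\frac C{\log b}\Big(\sum_{v'\ne v}\frac1{|v-v'|}+\sum_{z'\ne z}\frac{mb}{R|z-z'|}\Big)\le\theta:=\frac{C_4}{\log b}.$$
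Here the first sum is over the same system, we used (4) twice, and $C_4$ does not depend on $b$.

Let $N_i$ be the number of distinct fences hit by the $i$th walk, and let $p_i=P(N_i\ge1)$. Then $P(N_i\ge t)\le p_i\theta^{t-1}$, so
$$E\,(2\theta)^{-N_i}\le1+p_i/\theta.$$
Since $\sum_ip_i\le p$, all $m|A|$ fences are hit with probability at most $(2\theta)^{m|A|}e^{p/\theta}$. Choose $b$ so that $2\theta C_3\le1/e$, and sum over the systems of fences. ∎
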